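# Short proofs of the Bao–He theorems on Bruhat matchings and totally nonnegative Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and He proved that, for any reflection order on any Coxeter group, choosing the largest-labelled edge at each vertex of a nontrivial Bruhat interval gives an acyclic complete matching. We show that these edges are the fibers of one monotone map to a totally ordered set. This proves the theorem in a few lines from Dyer's theorem on increasing chains, which we also prove. We then give an independent short proof of their main application, the contractibility of totally nonnegative Springer fibers. It uses no Richardson cell decomposition, regularity theorem or Morse theory.

## 1. Introduction

Let $(W,S)$ be any Coxeter system, with positive roots $\Phi^+$ in its standard geometric representation. We identify the reflection $s_\beta$ with $\beta\in\Phi^+$. A *reflection order* is a total order $\prec$ on $\Phi^+$ in which any root that is a positive combination of two distinct positive roots lies strictly between them ([Dy, §2], [BB, §5.2]). The opposite of a reflection order is again a reflection order.

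Label a Bruhat cover $x\lessdot s_\beta x$ by $\beta$. The edges at any one vertex have distinct labels. For $v<w$ and $x\in[v,w]$, let $m(x)$ be the edge at $x$ with the largest label in the Hasse diagram of $[v,w]$.

A matching is *complete* if it covers every vertex. It is *acyclic* if directing its edges upward and all other edges downward creates no directed cycle. The main theorem of Bao and He is the following.

**Theorem 1** ([BH, Theorem 3.1]). *For every Coxeter group, every reflection order and every $v<w$, the edges $m(x)$ form an acyclic complete matching of $[v,w]$.*

Their main application settles a conjecture of Lusztig [L1, §8.16]. The notation is recalled in §4.

**Theorem 2** ([BH, Theorem 4.2]). *Let $G$ be a pinned connected reductive group, split over $\mathbb R$. For every unipotent $u\in G_{\ge0}$, the set $\mathcal B^u_{\ge0}=\{B\in\mathcal B_{\ge0}: u\cdot B=B\}$ is contractible.*

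### Previous proofs

Rietsch and Williams [RW] constructed acyclic complete matchings recursively, by combining Dyer's shelling [Dy] with a theorem of Chari [Ch]. Jones [Jo] constructed an explicit acyclic complete matching from a reduced word of $w$, by a case analysis of subwords.

The simplest proofs I know of Theorems 1 and 2 as stated are those of [BH].

* For Theorem 1, they start from Dyer's theorem. They check by cases that the edges form a matching, show that it is compatible with the shelling, and prove acyclicity by a double induction on length and on coatoms.
* For Theorem 2, they use Lusztig's cell decomposition of the fiber [L3] and the regularity theorem of Galashin, Karp and Lam [GKL2]. They then apply Theorem 1 for a special reflection order, analyze several subposets, and conclude by discrete Morse theory.

### What is new

1. In §2 we attach a unimodal chain $\Lambda(x)$ to each $x\in[v,w]$. We show that $\Lambda$ is order-reversing for the lexicographic order and that its fibers are the edges $m(x)$. From the same input as [BH], this proves Theorem 1 with no induction and no decomposition of the interval. Acyclicity is the single line (1).
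2. In §3 we prove that input directly from basic facts on roots and Bruhat order, so no shellability result is assumed. A reader who accepts Dyer's theorem, as [BH] and [RW] do, can skip this section.
3. In §4 we prove the identity $\mathcal B^u_{\ge0}=\bigcap_{n\ge0} u^n\cdot\mathcal B_{\ge0}$. It shows that the fiber is a retract of a copy of $\mathcal B_{\ge0}$, which gives Theorem 2.

Pairing the two ends of the extreme edge of a unimodal path is a known idea. It is the "V-path" involution that Chen, Fan, Guo, Guo, Huang and Zhong [C+] used for the inversion formula for $R$-polynomials and for Verma's parity theorem. Certifying acyclicity by a monotone map is also a standard device. To my knowledge, the monotonicity of $\Lambda$ and the proof of Theorem 2 are new.

I do not reprove the second application in [BH], on projections to partial flag varieties. The extra property of the matching that it uses is recovered at the end of §2.

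## 2. Proof of Theorem 1

A *chain* always means a saturated chain, read upward. A chain from $x$ to $y$ is determined by its word of labels, so these chains are totally ordered lexicographically. Juxtaposition of chains denotes concatenation.

**Proposition 3** (Dyer [Dy, §4]; proved in §3). *Let $x\le y$.*

* *(a) There is exactly one increasing chain $\mathrm{Inc}(x,y)$ and exactly one decreasing chain $\mathrm{Dec}(x,y)$ from $x$ to $y$.*
* *(b) Among all chains from $x$ to $y$, $\mathrm{Inc}(x,y)$ is lexicographically first and $\mathrm{Dec}(x,y)$ is lexicographically last.*
* *(c) If $x<y$, then among these chains $\mathrm{Inc}(x,y)$ has the largest last label and $\mathrm{Dec}(x,y)$ has the smallest.*

Fix $v<w$. Call a chain from $v$ to $w$ *unimodal* if its labels strictly increase up to one edge, its *peak*, and strictly decrease from that edge on. The peak may be the first or the last edge. For $x\in[v,w]$ put
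$$\Lambda(x)=\mathrm{Inc}(v,x)\,\mathrm{Dec}(x,w).$$

**The chain $\Lambda(x)$ is unimodal with peak $m(x)$.** Since the labels at $x$ are distinct, $\Lambda(x)$ is unimodal and its peak is an edge at $x$. By (c), it contains the largest edge going down from $x$ in $[v,w]$, if $x\ne v$. By (b), it contains the largest edge going up from $x$ in $[v,w]$, if $x\ne w$. So its peak is $m(x)$.

**The edges $m(x)$ are the fibers of $\Lambda$.** Let $C$ be unimodal. If $\Lambda(x)=C$, then $x$ is an end of the peak of $C$, as just shown. Conversely, cutting $C$ at either end $x$ of its peak leaves an increasing chain followed by a decreasing chain, so $C=\Lambda(x)$ by (a). The nonempty fibers of $\Lambda$ are therefore exactly the edges $m(x)$. Fibers partition $[v,w]$, so these edges form a complete matching.

**The map $\Lambda$ reverses order.** For $x\lessdot y$ in $[v,w]$, two applications of (b) give
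$$\Lambda(y)\ \le_{\rm lex}\ \mathrm{Inc}(v,x)\,(x\lessdot y)\,\mathrm{Dec}(y,w)\ \le_{\rm lex}\ \Lambda(x). \tag{1}$$
Thus $\Lambda$ is constant along the matched, upward arrows and strictly increases along the unmatched, downward arrows. A directed cycle would contain a downward arrow, so there is none. ∎

**Example.** Take $[s_2,\,s_2s_3s_1s_2]$ in $S_4$, with the reflections $(12)\prec(13)\prec(14)\prec(23)\prec(24)\prec(34)$ numbered $1,\dots,6$. The eight chains have label words
$$145,\ 164,\ 215,\ 253,\ 523,\ 562,\ 614,\ 642.$$
The unimodal ones are $145,164,253,562,642$. Their peaks are the five matched edges drawn in [BH, §3.3].

**Remark.** The applications in [BH] also use their Corollary 3.3, which can be read off from $\Lambda$. Let $v_1,\dots,v_r$ be the atoms of $[v,w]$ in increasing order of label. By (b), $\Lambda(v)$ passes through $v_r$, and for $x\neq v$ the chain $\Lambda(x)$ passes through the first $v_i$ with $v_i\le x$. Hence, for $k\le r$,
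$$\bigcup_{i<k}[v_i,w]=\{x:\Lambda(x)\text{ passes through one of }v_1,\dots,v_{k-1}\}.$$
This set is a union of fibers of $\Lambda$, that is, of matched pairs. The statement for coatoms follows in the same way from (c).

## 3. A direct proof of Proposition 3

Put $N(x)=\{\beta\in\Phi^+:x^{-1}\beta<0\}$. We use only the following textbook facts [BB, Chapters 2 and 4].

* We have $|N(x)|=\ell(x)$, and $s_\beta x<x$ if and only if $\beta\in N(x)$.
* For $s\in S$ with simple root $\alpha$, we have $xs>x$ if and only if $x\alpha>0$. The only roots whose sign is changed by $s$ are $\pm\alpha$.
* Bruhat order is graded by $\ell$ and has finite intervals.
* (Lifting.) If $ws<w$ and $v\le w$, then $vs\le w$ and $\min(v,vs)\le ws$.

The plan is Dyer's: increasing paths satisfy the recursion for $R$-polynomials, and any chain can be straightened through intervals of length two. We obtain the recursion from a commutation relation for Bruhat operators like those of [BFP], and we handle length two by counting inversions.

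### Proof of (a)

By reversing $\prec$, it suffices to show that the number $c(v,w)$ of increasing chains from $v$ to $w$ is $1$ whenever $v\le w$. We induct on $\ell(w)$. The case $w=1$ is trivial.

Choose $s\in S$ with $ws<w$, and let $\alpha$ be its simple root. The set $P=[1,w]$ is stable under $x\mapsto xs$. List $\bigcup_{x\in P}N(x)$ as $\beta_1\prec\dots\prec\beta_n$. For $x\in P$, either $-x\alpha\in N(x)$ or $x\alpha\in N(xs)$, so $x\alpha$ is one of the $\pm\beta_j$. Put $t_k=s_{\beta_k}$ and
$$H_k=\{-\beta_1,\dots,-\beta_k,\ \beta_{k+1},\dots,\beta_n\}\qquad(0\le k\le n).$$
Write $[\,\cdot\,]$ for the indicator of a statement. On the free $\mathbb Z[q]$-module with basis $P$, define
$$L_kx=x+q\,[t_kx<x]\,t_kx,\qquad R_kx=xs+q\,[x\alpha\in H_k]\,x .$$
We claim that
$$R_{k-1}L_k=L_kR_k\qquad(1\le k\le n). \tag{2}$$

*Basis elements sending $\alpha$ to $\pm\beta_k$.* These come in pairs $(x,xs)$ with $x\alpha=\beta_k$ and $xs=t_kx>x$. On the span of such a pair, (2) is the identity
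$$\begin{pmatrix}q&1\\1&0\end{pmatrix}\begin{pmatrix}1&q\\0&1\end{pmatrix}=\begin{pmatrix}1&q\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&q\end{pmatrix}.$$

*Basis elements $x$ with $\delta:=x\alpha\ne\pm\beta_k$.* Here $s$ preserves the sign of $x^{-1}\beta_k$, so we may set
$$a=[t_kx<x]=[t_kxs<xs],\qquad b=[\delta\in H_{k-1}]=[\delta\in H_k].$$
If $a=1$, so that $t_kx\in P$, then also $[t_k\delta\in H_{k-1}]=b$. To see this, write $|\delta|$ for the positive root among $\pm\delta$, and recall that $\delta-t_k\delta$ is a multiple of $\beta_k$.

* If $\delta$ and $t_k\delta$ have the same sign, then $|\delta|$ and $|t_k\delta|$ are equal, or one is a positive combination of the other and $\beta_k$. So they lie on the same side of $\beta_k$ in the order $\prec$.
* If the signs are opposite, then $\beta_k$ is a positive combination of $|\delta|$ and $|t_k\delta|$. So they lie on opposite sides of $\beta_k$.

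In either case $H_{k-1}$ contains both or neither of $\delta$ and $t_k\delta$. Hence both sides of (2) send $x$ to
$$xs+qb\,x+qa\,t_kxs+q^2ab\,t_kx,$$
and (2) is proved.

Let $L=L_1\cdots L_n$, and write $Ly=\sum_v p(v,y)\,v$ for $y\in P$. The coefficient of $q^j$ in $p(v,y)$ counts the sequences $v=x_0<\dots<x_j=y$ with $x_i=s_{\gamma_i}x_{i-1}$ and $\gamma_1\prec\dots\prec\gamma_j$. It vanishes for $j>\ell(y)-\ell(v)$ and equals $c(v,y)$ for $j=\ell(y)-\ell(v)$.

By (2), $R_0L=LR_n$. Apply this to $ws$. Since $R_n(ws)=w$, we get
$$p(v,w)=p(vs,ws)+q\,[vs>v]\,p(v,ws).$$
Taking the coefficient of $q^{\ell(w)-\ell(v)}$ gives $c(v,w)=c(\min(v,vs),ws)$. This is $1$ by lifting and induction. ∎

### Proof of (b) and (c)

Let $A$ be an initial or final segment of $(\Phi^+,\prec)$. We first show that
$$\gamma\in A\ \text{ and }\ x<y=s_\gamma x\quad\Longrightarrow\quad |N(y)\cap A|>|N(x)\cap A|. \tag{3}$$
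Let $\beta\in A\cap(N(x)\setminus N(y))$, and write $s_\gamma\beta=\beta+c\gamma$. The root $x^{-1}\beta$ is negative, while $x^{-1}s_\gamma\beta=y^{-1}\beta$ and $x^{-1}\gamma$ are positive. Hence $c>0$. So $s_\gamma\beta$ is a positive root strictly between $\beta$ and $\gamma$, and it lies in $A\cap(N(y)\setminus N(x))$. This last set also contains $\gamma$, which the injection $\beta\mapsto s_\gamma\beta$ misses. This proves (3).

Now let $[x,z]$ have length two. Let its increasing chain have labels $(\beta,\gamma)$ and its decreasing chain have labels $(\beta',\gamma')$. Then
$$\beta\prec\beta'\quad\text{and}\quad\gamma\succ\gamma'. \tag{4}$$
Indeed, $\beta\ne\beta'$ and $\gamma\neq\gamma'$, so otherwise $\gamma'\prec\beta'\prec\beta\prec\gamma$ or $\beta\prec\gamma\prec\gamma'\prec\beta'$. Then one chain has both labels in an initial segment, and the other has both labels in its complement. Applying (3) to all four edges gives $|N(z)|\ge|N(x)|+4$, a contradiction.

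Finally, take any chain from $x$ to $y$. If it is not increasing, it has two consecutive edges with decreasing labels. Replace them by the increasing chain with the same ends. By (4), the new chain is lexicographically smaller and its last label is no smaller. Repeating this, we end at $\mathrm{Inc}(x,y)$. This proves (b) and (c) for $\mathrm{Inc}$, and reversing $\prec$ proves them for $\mathrm{Dec}$. ∎

## 4. Proof of Theorem 2

This section is independent of §§2–3.

Let $(T,B^\pm,x_i,y_i;\ i\in I)$ be the pinning of $G$, and let $U^-$ be the unipotent radical of $B^-$. The monoid $G_{\ge0}$ is generated by the elements $x_i(a)$, $y_i(a)$ and $\chi(a)$, where $a>0$ and $\chi$ is a cocharacter of $T$. The space $\mathcal B_{\ge0}$ is the closure, in the real flag variety, of
$$\{y_{i_1}(a_1)\cdots y_{i_N}(a_N)\cdot B^+ : a_j>0\},$$
where $(i_1,\dots,i_N)$ is a reduced word of the longest element. So it is compact and semialgebraic, and it contains $B^+$. It is stable under $G_{\ge0}$ ([L1, 8.12], [L3, 1.5]).

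We use three classical facts.

**(P)** ([L1, 3.2]; see [L3, 1.3, 1.5].) There is a rational representation of $G$, defined over $\mathbb R$, with a basis in which every element of $G_{\ge0}$ has a nonnegative matrix, and in which the line through one basis vector has stabilizer $B^+$.

For simply laced $G$, this is the canonical basis of an irreducible module of regular highest weight. In general, one pulls such a module back along Lusztig's folding map $G\to G_{\rm ad}\subset\dot G$, where $\dot G$ is simply laced and adjoint. This map sends $G_{\ge0}$ into $\dot G_{\ge0}$, and the preimage of $\dot B^+$ is $B^+$.

**(T)** A compact semialgebraic subset of $\mathbb R^d$ is a retract of an open neighborhood. This is a standard consequence of semialgebraic triangulation [BCR, §9.2].

**(R)** ([St, §3].) The regular unipotent element $\prod_{i\in I}x_i(1)$ lies in no Borel subgroup other than $B^+$.

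By (P), we may identify $\mathcal B_{\ge0}$ equivariantly with a compact semialgebraic subset of the simplex $\Delta$ of rays $[\xi]$ in $\mathbb R^d_{\ge0}$. Inequalities between vectors or matrices are meant entrywise.

**Lemma 4.** *Let $u$ be a unipotent matrix with nonnegative entries, and let $K\subseteq\Delta$ be compact with $uK\subseteq K$. Then the fixed set of $u$ in $K$ is*
$$K^u=\bigcap_{n\ge0}u^nK .$$
*Consequently, every open set containing $K^u$ contains $u^nK$ for some $n$.*

*Proof.* The entries of $u^n$ are polynomials in $n\in\mathbb Z$. Since $(u_{ii})^n\le(u^n)_{ii}$ for $n\geq0$, every $u_{ii}$ is at most $1$. The trace of $u$ is $d$, so every $u_{ii}$ equals $1$. Hence $u\xi\ge\xi$ for all $\xi\ge0$, as is also observed in [L3, 1.6] for $u\in G_{\ge0}$.

Clearly $K^u\subseteq\bigcap u^nK$. Conversely, let $[\xi]\in\bigcap u^nK$. For every $n\ge0$ we have $u^{-n}\xi\ge0$, and therefore
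$$0\le u^{-n}\xi\le u^n(u^{-n}\xi)=\xi .$$
So the polynomial $n\mapsto u^{-n}\xi$ is bounded on $n\geq 0$. It is therefore constant, and $u\xi=\xi$.

The last assertion holds because the sets $u^nK$ are compact and nested. ∎

From now on $K=\mathcal B_{\ge0}$.

**The space $K$ is contractible.** This is due to Lusztig [L2], and [GKL1] shows by a contracting flow that $K$ is a ball. Lemma 4 gives a quick proof of what we need.

Put $x(t)=\prod_{i\in I} x_i(t)$. By (R) and Lemma 4, for some $n$ the set $x(1)^nK$ lies in the open cell $U^-\cdot B^+$. The maps $x(t)^n\colon K\to K$, for $0\le t\le1$, therefore deform the identity to a map into $K\cap (U^-\cdot B^+)$. Choose a cocharacter $\chi$ that pairs negatively with every simple root. For $t>0$, the element $\chi(t)$ preserves $K$ and multiplies each root coordinate of the open cell by a positive power of $t$. Letting $t$ go from $1$ to $0$ contracts $K\cap(U^-\cdot B^+)$ to $B^+$.

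**Proof of Theorem 2.** The set $K^u=\mathcal B^u_{\ge0}$ is compact and semialgebraic, and it is nonempty by Lemma 4. By (T), there is a retraction $r\colon\Omega\to K^u$ from an open neighborhood $\Omega$. By Lemma 4,
$$K^u\subseteq u^nK\subseteq\Omega$$
for some $n$. So $r$ retracts $u^nK$ onto $K^u$. The space $u^nK$ is homeomorphic to $K$, and a retract of a contractible space is contractible. ∎
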